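\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\DeclareMathOperator{\free}{free}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\LC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}{\,|\,}
\newcommand{\ov}{\overline}

\begin{document}

\title{A Short Proof that Critical Ising Interfaces Converge to Hypergeometric SLE}
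\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the critical Ising model in a topological rectangle whose top and bottom are $\ominus$ and each of whose sides is $\oplus$ or free. Wu proved that, given a vertical $\ominus$ crossing, the two interfaces have a scaling limit, described by hypergeometric $\SLE_3$. We give a short proof from the same input, the convergence of a single Dobrushin interface. The FKG inequality bounds the law of each interface by a constant times the law of a Dobrushin interface, and the limit is identified by separating variables in its density. No further crossing estimate, tightness criterion or observable is needed, and no Markov chain is used.
\end{abstract}

\section{Introduction}

The interface of the critical planar Ising model between a $\oplus$ arc and a $\ominus$ arc converges to $\SLE_3$ \cite{CS12,CDCHKS14}. If the $\oplus$ arc is made free, the limit is $\SLE_3(-3/2)$ \cite{HK13,BDCH16,Wu18}. Starting from these two facts, Wu \cite{Wu16} found the joint scaling limit of the two interfaces in a topological rectangle, or \emph{quad}, $(\Omega;x^L,x^R,y^R,y^L)$. This paper gives a simpler proof of that result, \cite[Theorem 1.3]{Wu16}, for all four choices of boundary conditions.

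The marked points are in counterclockwise order, and $I^L=[y^Lx^L]$ and $I^R=[x^Ry^R]$ are the closed left and right arcs. The letter $q$ stands for $L$ or $R$. We first describe the limit; this is the case $\kappa=3$ of \cite[Theorem 1.2]{Wu16}, which we also reprove.

\begin{theorem}\label{thm::pair}
Fix a quad and $\rho^L,\rho^R>-2$. Let $X^L$ be the set of curves from $x^L$ to $y^L$ avoiding $I^R$, and $X^R$ the set of curves from $x^R$ to $y^R$ avoiding $I^L$.
\begin{itemize}
\item (Existence and Uniqueness) Exactly one law $\QQ$ of a pair $(\eta^L;\eta^R)\in X^L\times X^R$ has the following \emph{resampling property}. For each $q$, given the other curve, $\eta^q$ is an $\SLE_3(\rho^q)$ in the complementary component adjacent to $I^q$, with force point next to $x^q$ on $I^q$. Under $\QQ$, the curves are simple and disjoint.
\item (Identification) If $\rho^L=0$, then $\eta^L$ under $\QQ$ is $\hSLE_3(\rho^R)$ with marked points $(x^R,y^R)$.
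\end{itemize}
\end{theorem}

\begin{theorem}\label{thm::ising}
Let discrete quads $(\Omega_\delta;x^L_\delta,x^R_\delta,y^R_\delta,y^L_\delta)$ on $\delta\Z^2$ converge to $(\Omega;x^L,x^R,y^R,y^L)$ in the Carath\'eodory sense. Take the critical Ising model with boundary condition $\xi^q\in\{\oplus,\free\}$ on $I^q_\delta$ and $\ominus$ on the other two arcs, conditioned on a $\ominus$ crossing between these two arcs. Let $\eta^q_\delta$ be the interface from $x^q_\delta$ to $y^q_\delta$. Then the law $\QQ_\delta$ of $(\eta^L_\delta;\eta^R_\delta)$ converges weakly to $\QQ$ as $\delta\to0$, where
\[\rho^q=0\ \text{ if }\xi^q=\oplus,\qquad \rho^q=-3/2\ \text{ if }\xi^q=\free.\]
In particular, if $\xi^L=\oplus$, the limit of $\eta^L_\delta$ is $\hSLE_3(0)$ for $\xi^R=\oplus$ and $\hSLE_3(-3/2)$ for $\xi^R=\free$.
\end{theorem}

The convergence is that of whole curves in the uniform metric, after the domains are mapped to the disc. It also holds in the plane, without these maps, whenever it does for the two Dobrushin interfaces of $\Omega_\delta$; see Section~\ref{subsec::curves}. In the last sentence of \cite[Theorem 1.3]{Wu16}, the labels $\xi^L$ and $\xi^R$ are interchanged. When $\xi^L=\free$ and $\xi^R=\oplus$, it is $\eta^R_\delta$ that tends to (the mirror image of) $\hSLE_3(-3/2)$.

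The proof rests on two observations. The first is an inequality on the lattice. Let $\PP^q_\delta$ be the law of the Dobrushin interface in $\Omega_\delta$ with $\xi^q$ on $I^q_\delta$ and $\ominus$ on all the rest of the boundary.

\begin{proposition}\label{prop::domination}
Let $p_\delta$ be the probability that independent samples of $\PP^L_\delta$ and $\PP^R_\delta$ are disjoint. Then, for each $q$ and each lattice path $\gamma$,
\[p_\delta\,\QQ_\delta[\eta^q_\delta=\gamma]\le\PP^q_\delta[\gamma].\]
\end{proposition}

The number $p_\delta$ stays bounded below because the Dobrushin interfaces converge. So the pair is tight, and each limiting curve inherits the almost sure properties of a single SLE. The second observation is that the resampling property gives two formulas for the density of the pair. Comparing them, a function of $\eta^L$ equals a function of $\eta^R$. Both are then constant, and this is the uniqueness in Theorem~\ref{thm::pair}.

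\smallbreak
\noindent\textbf{Outline and relation to previous work.}
Section~\ref{sec::pre} collects background. We treat $\hSLE_3$ in Section~\ref{sec::hsle}, prove Theorem~\ref{thm::pair} in Section~\ref{sec::pair}, and prove Proposition~\ref{prop::domination} and Theorem~\ref{thm::ising} in Section~\ref{sec::ising}. Apart from standard facts we quote two results, Theorems~\ref{thm::perturbation} and~\ref{thm::dobrushin}. Both concern a single curve, and both are also inputs of \cite{Wu16}.

The plan of passing the resampling property to a subsequential limit is due to Wu \cite{Wu16,Wu20}; it was extended to $N$ interfaces in \cite{BPW21}. These papers control the interfaces by crossing estimates such as those of \cite{CDCH16} and by the criterion of \cite{KS17}, with a separate estimate to keep the curves from degenerating. Proposition~\ref{prop::domination} replaces these steps, although such estimates are of course still part of the proof of Theorem~\ref{thm::dobrushin}. Uniqueness was proved by Miller and Sheffield \cite{MS16b} with the Gaussian free field and a resampling Markov chain, and \cite{Wu16} follows them. The later proofs \cite{MSW20,BPW21,Zha24} cover more curves or non-simple curves, and also go through a Markov chain. The closest to ours is Zhan's \cite{Zha24}, which deduces irreducibility from absolute continuity. A different route to convergence uses observables with several marked points \cite{Izy15,Izy17} and then passes from local to global convergence \cite{Kar19}.

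Several ingredients are borrowed. The loop measure construction of $\QQ$ is from \cite{KL07}, in the form given in \cite{Wu16}. The martingale of Section~\ref{sec::hsle} is that of \cite{Wu16}; we use its boundedness to avoid a separate study of the continuity of $\hSLE$. Recovering a joint density from conditional densities is a classical device in statistics \cite{Bro64,Bes74}. Inequalities for Ising contour weights like \eqref{eqn::upper} and \eqref{eqn::lower} are also classical, see e.g.\ \cite{PV99}. The contribution here is to use these last two tools in place of the crossing estimates and the Markov chain.

\section{Preliminaries}\label{sec::pre}

\subsection{Space of curves}\label{subsec::curves}

Let $X$ be the Polish space of continuous curves $[0,1]\to\C$ up to increasing reparameterization, with the uniform distance minimized over parameterizations. Pairs of curves carry the product topology. Domains are simply connected, boundary points are prime ends, and $\U$ is the unit disc.

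Marked domains $\Omega_\delta$ converge to $\Omega$ in the \emph{Carath\'eodory sense} if there are conformal maps $\phi_\delta:\Omega_\delta\to\U$ and $\phi:\Omega\to\U$ such that $\phi_\delta^{-1}\to\phi^{-1}$ locally uniformly and the images of the marked points converge to those for $\Omega$. Convergence of curves $\eta_\delta$ in $\Omega_\delta$ means convergence of $\phi_\delta(\eta_\delta)$ in $X$. If the $\eta_\delta$ themselves converge in $X$, we say that they converge \emph{in the plane}. This can fail even for one interface, for instance when a marked point lies at the end of a long thin fjord; see \cite{Kar18}. That is the reason for the proviso after Theorem~\ref{thm::ising}.

We use two standard facts about conformal maps.
\begin{enumerate}
\item[(C1)] (Beurling estimate, see \cite[Section 3.8]{Law05}.) There is a constant $C$ such that, for $\phi:\Omega\to\U$ conformal and $E\subset\Omega$ connected, $\diam\phi(E)\le C\big(\diam E/\dist(\phi^{-1}(0),\partial\Omega)\big)^{1/2}$.
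\item[(C2)] (\cite[Theorem 1.8, Corollary 2.4]{Pom92}.) Let $D_n,D\subset\U$ be domains. Suppose that each compact subset of $D$ lies in $D_n$ for large $n$, and that each point of $\partial D$ is a limit of points of $\C\setminus D_n$. Suppose also that the sets $\C\setminus D_n$ are \emph{uniformly locally connected}: for each $\epsilon>0$ there is $r>0$ such that, for all $n$, any two of their points within distance $r$ are joined in $\C\setminus D_n$ by a continuum of diameter at most $\epsilon$. Then the Riemann maps $f_n:\U\to D_n$ and $f:\U\to D$, normalized at a common point, extend continuously to $\ov\U$, and $f_n\to f$ uniformly on $\ov\U$.
\end{enumerate}

\subsection{SLE and SLE$_3(\rho)$}

The Loewner chain in $\HH$ driven by $W$ solves $\partial_tg_t(z)=2/(g_t(z)-W_t)$ with $g_0(z)=z$. For $\rho>-2$, the process $\SLE_3(\rho)$ with force point $0_\pm$ is given by
\[dW_t=\sqrt3\,dB_t+\frac{\rho\,dt}{W_t-V_t},\qquad dV_t=\frac{2\,dt}{V_t-W_t},\qquad W_0=0,\quad V_0=0_\pm,\]
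where $B$ is a Brownian motion. The case $\rho=0$ is $\SLE_3$. In other domains it is defined by conformal invariance.

Let $I\subset\partial\U$ be a closed arc with endpoints $x,y$. Let $\PP$ be the law of $\SLE_3(\rho)$ in $\U$ from $x$ to $y$, with force point next to $x$ on $I$. Almost surely it is a simple curve which meets $\partial\U$ only in $I$ and contains no arc of $\partial\U$. If $\rho=0$, it meets $\partial\U$ only at $x$ and $y$. See \cite{RS05,MS16a,WW13}.

Call a domain $D\subset\U$ \emph{admissible} for $I$ if it agrees with $\U$ in a neighborhood of $I$. Let $\PP_D$ be the law of the same process in $D$. Let $H(D)$ be the probability that a Brownian excursion in $\U$ from $x$ to $y$ stays in $D$. By \cite[Proposition 4.1]{LSW03},
\begin{equation}\label{eqn::excursion}
H(D)=|\Phi'(x)\Phi'(y)|\in(0,1]
\end{equation}
for any conformal map $\Phi:D\to\U$ fixing $x$ and $y$. Let $m(A,A')$ be the Brownian loop measure \cite{LW04} of the loops in $\U$ that meet both $A$ and $A'$. It is finite when $\dist(A,A')>0$.

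\begin{theorem}[{\cite{LSW03,Dub05}, \cite[Section 3]{WW13}}]\label{thm::perturbation}
Set $b(\rho)=(\rho+2)(\rho+3)/12>0$. For every admissible $D$, the law $\PP_D$ is absolutely continuous with respect to $\PP$, and
\[\frac{d\PP_D}{d\PP}(\eta)=H(D)^{-b(\rho)}\,\one\{\eta\cap\ov{\U\setminus D}=\emptyset\}\,\exp\big(\tfrac14 m(\eta,\U\setminus D)\big).\]
\end{theorem}

The constant $1/4$ depends on the normalization of the loop measure, and its value plays no role below.

\section{Hypergeometric SLE}\label{sec::hsle}

Fix $\rho>-2$ and $0<x<y$. Set $a=(\rho+2)/3>0$ and $b=b(\rho)=a(3a+1)/4$. By Euler's integral formula,
\[F(z):={}_2F_1\Big(2a,-\frac13,2a+\frac43;z\Big)=\frac{\Gamma(2a+4/3)}{\Gamma(2a)\Gamma(4/3)}\int_0^1s^{2a-1}(1-s)^{1/3}(1-zs)^{1/3}\,ds,\]
so $F$ is positive and continuous on $[0,1]$. Write $U_t=g_t(y)-W_t$ and $Z_t=(g_t(x)-W_t)/U_t$. As in \cite{Wu16}, $\hSLE_3(\rho)$ in $\HH$ from $0$ to $\infty$ with marked points $(x,y)$ is the Loewner chain with $W_0=0$ and
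\begin{equation}\label{eqn::hsle}
dW_t=\sqrt3\,dB_t+\left(\frac{\rho+2}{W_t-g_t(x)}-\frac{\rho+2}{W_t-g_t(y)}-3\,\frac{F'(Z_t)}{F(Z_t)}\,\frac{1-Z_t}{U_t}\right)dt.
\end{equation}
The coefficients are smooth until $x$ is swallowed, so the solution is unique in law up to that time.

\begin{proposition}\label{prop::hsle}
Let $\eta$ be an $\SLE_3$ in $\HH$ from $0$ to $\infty$. Let $J_\infty$ be the probability, given $\eta$, that a Brownian excursion in $\HH$ from $x$ to $y$ avoids $\eta$. Then the law of $\eta$, weighted by $J_\infty^b$ and normalized, is that of $\hSLE_3(\rho)$ for all time.
\end{proposition}

\begin{proof}
Since $\eta$ never swallows $x$, we have $Z_t\in(0,1)$ for all $t$. By \eqref{eqn::excursion}, the probability that the excursion avoids $\eta[0,t]$ is
\[J_t=\frac{g_t'(x)g_t'(y)(y-x)^2}{(g_t(y)-g_t(x))^2}.\]
Hence $J_t$ decreases from $1$ to $J_\infty$. The Loewner equation and It\^o's formula give
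\[dJ_t=-\frac{2(1-Z_t)^2}{Z_t^2U_t^2}J_t\,dt,\qquad dZ_t=-\frac{1-Z_t}{U_t}\,dW_t+\frac{(1-Z_t)(2-Z_t)}{Z_tU_t^2}\,dt.\]
Let $\psi(z)=z^aF(z)$ and $M_t=J_t^b\psi(Z_t)$. The drift of $M$ is $J_t^b(1-Z_t)/(2Z_t^2U_t^2)$ times the value at $Z_t$ of
\begin{align*}
&3z^2(1-z)\psi''+2z(2-z)\psi'-4b(1-z)\psi\\
&\qquad=3z^{a+1}\Big(z(1-z)F''+\big(2a+\tfrac43-(2a+\tfrac23)z\big)F'+\tfrac{2a}{3}F\Big).
\end{align*}
This vanishes by the hypergeometric equation. As $a,b>0$, the process $M$ is a positive bounded martingale.

The process $U_t/\sqrt3$ is a Bessel process of dimension $7/3$, so $U_t\to\infty$. Since $g_t(y)-g_t(x)$ decreases, $1-Z_t\le(y-x)/U_t\to0$. Thus $M_\infty=F(1)J_\infty^b$, and the weighted law has density $M_\infty/M_0$. By Girsanov's theorem, under this law $W$ has drift
\[-3\,\frac{\psi'(Z_t)}{\psi(Z_t)}\,\frac{1-Z_t}{U_t}=-3\left(\frac a{Z_t}+\frac{F'(Z_t)}{F(Z_t)}\right)\frac{1-Z_t}{U_t},\]
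which is the drift in \eqref{eqn::hsle}. By absolute continuity, $x$ is never swallowed under the weighted law. So this is the law of the solution of \eqref{eqn::hsle} for all time.
\end{proof}

\section{Proof of Theorem \ref{thm::pair}}\label{sec::pair}

We may take $\Omega=\U$. Let $\PP^q$ be the law of $\SLE_3(\rho^q)$ in $\U$ from $x^q$ to $y^q$ with force point on $I^q$. It is carried by $X^q$. For $\eta^L\in X^L$, the component $D$ of $\U\setminus\eta^L$ adjacent to $I^R$ is admissible for $I^R$. Set
\[K^R(\eta^L,\cdot)=\PP^R_D,\qquad w^L(\eta^L)=H(D)^{b(\rho^R)}\in(0,1].\]
Define $K^L(\eta^R,\cdot)$ and $w^R(\eta^R)$ symmetrically. The resampling property says that $K^L$ and $K^R$ are the two conditional laws. Set also
\[Y(\eta^L,\eta^R)=\one\{\eta^L\cap\eta^R=\emptyset\}\exp\big(\tfrac14m(\eta^L,\eta^R)\big).\]
A sample $\eta^R$ of $\PP^R$ avoids $\ov{\U\setminus D}$ if and only if it avoids $\eta^L$. In that case, a loop in $\U$ meeting $\eta^R$ leaves $D$ if and only if it meets $\eta^L$. So Theorem~\ref{thm::perturbation} and its mirror image read
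\begin{equation}\label{eqn::kernels}
K^R(\eta^L,d\eta^R)=\frac{Y(\eta^L,\eta^R)}{w^L(\eta^L)}\,\PP^R[d\eta^R],\qquad
K^L(\eta^R,d\eta^L)=\frac{Y(\eta^L,\eta^R)}{w^R(\eta^R)}\,\PP^L[d\eta^L].
\end{equation}

\subsection{Uniqueness}

Let $\QQ$ have the resampling property. By \eqref{eqn::kernels}, the law of $\eta^q$ is a mixture of measures absolutely continuous with respect to $\PP^q$. It therefore has a density, which we write as $u^qw^q$. Multiplying each marginal law by the corresponding conditional law gives
\[u^L(\eta^L)\,Y\cdot\PP^L\otimes\PP^R=\QQ=u^R(\eta^R)\,Y\cdot\PP^L\otimes\PP^R.\]
Hence $u^L(\eta^L)=u^R(\eta^R)$ for $\PP^L\otimes\PP^R$-almost every disjoint pair. By Fubini's theorem, $\PP^L$-almost every $\gamma\in X^L$ has the property that $u^R=u^L(\gamma)$ holds $\PP^R$-almost everywhere on the set of curves avoiding $\gamma$.

Take two such curves $\gamma_1,\gamma_2$. The component of $\U\setminus(\gamma_1\cup\gamma_2)$ adjacent to $I^R$ is admissible. By Theorem~\ref{thm::perturbation}, the curves avoiding both $\gamma_1$ and $\gamma_2$ have positive $\PP^R$-measure. Therefore $u^L(\gamma_1)=u^L(\gamma_2)$. So $u^L$ is almost surely constant, and $\QQ$ must be the normalization of $Y\cdot\PP^L\otimes\PP^R$. \qed

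\subsection{Existence and Identification}

By \eqref{eqn::kernels},
\[Y\cdot\PP^L\otimes\PP^R=w^L(\eta^L)\,\PP^L[d\eta^L]\,K^R(\eta^L,d\eta^R)=w^R(\eta^R)\,\PP^R[d\eta^R]\,K^L(\eta^R,d\eta^L).\]
The total mass is $\int w^L\,d\PP^L\in(0,1]$. The normalized measure $\QQ$ thus has the resampling property, and it is carried by pairs of disjoint simple curves. Its first marginal is $\PP^L$ weighted by $w^L$. If $\rho^L=0$, map the quad to $(\HH;0,x,y,\infty)$. Then $w^L=J_\infty^{b(\rho^R)}$, and the marginal is $\hSLE_3(\rho^R)$ by Proposition~\ref{prop::hsle}. \qed

\smallbreak
Since the total mass is positive, we have also shown that
\begin{equation}\label{eqn::p}
p:=\PP^L\otimes\PP^R[\eta^L\cap\eta^R=\emptyset]>0.
\end{equation}

\section{Ising Model and Proof of Theorem \ref{thm::ising}}\label{sec::ising}

\subsection{Ising model}

A \emph{discrete domain} $\Omega_\delta$ is a simply connected domain which is the interior of a finite union of closed faces of $\delta\Z^2$. Its marked points are boundary vertices. Spins $\sigma_f=\pm1$ sit on the faces, and two faces are \emph{adjacent}, $f\sim f'$, if they share an edge. A boundary condition gives each boundary edge $e$ a value $\tau_e\in\{1,0,-1\}$, read as $\oplus$, $\free$, $\ominus$. Let $f(e)$ be the face of $\Omega_\delta$ along $e$. The critical Ising measure gives $\sigma$ a probability proportional to
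\[\exp\Big(\beta\sum_{f\sim f'}\sigma_f\sigma_{f'}+\beta\sum_e\tau_e\sigma_{f(e)}\Big),\qquad\beta=\tfrac12\log(1+\sqrt2).\]
We use the domain Markov property and the FKG inequality \cite{FKG71}, which says that increasing functions of $\sigma$ are nonnegatively correlated.

Let $I$ be a boundary arc and $\sigma$ any configuration. Imagine $\oplus$ spins outside $I$ and $\ominus$ spins outside the rest of the boundary. The \emph{interface of $I$} is the lattice path between the endpoints of $I$ that has $\oplus$ on the side of $I$ and $\ominus$ on the other side, and that turns towards its $\oplus$ side at ambiguous vertices. The \emph{cluster of $I$} is the set of faces joined to an edge of $I$ by a chain of adjacent $\oplus$ faces. The interface follows the outer boundary of the union of $I$ and its cluster, so it is a function of the cluster.

\begin{theorem}[Convergence of one interface]\label{thm::dobrushin}
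Let discrete domains $(\Omega_\delta;x_\delta,y_\delta)$ converge to $(\Omega;x,y)$ in the Carath\'eodory sense. Let $I$ be one of the two arcs between $x$ and $y$, and $I_\delta$ the corresponding arc of $\Omega_\delta$. Impose $\xi\in\{\oplus,\free\}$ on $I_\delta$ and $\ominus$ elsewhere. Then the interface of $I_\delta$ converges weakly to $\SLE_3(\rho)$ from $x$ to $y$ with force point next to $x$ on $I$, where $\rho=0$ for $\xi=\oplus$ and $\rho=-3/2$ for $\xi=\free$. The limit is the same under the opposite turning rule.
\end{theorem}

The case $\xi=\oplus$ is proved in \cite{CDCHKS14}. The case $\xi=\free$ comes from the work of \cite{HK13,BDCH16}, and is recorded for these boundary conditions in \cite[Section 5]{Wu18}. Like \cite{Wu16}, we take this theorem as the input.

\subsection{Proof of Proposition \ref{prop::domination}}

In a discrete quad, let $S^q$ and $\eta^q_\delta$ be the cluster and the interface of $I^q_\delta$. They are defined for every $\sigma$. Let $\LC$ be the event that no chain of adjacent $\oplus$ faces joins $I^L_\delta$ to $I^R_\delta$. Equivalently, $S^L$ has no face along $I^R_\delta$, or again, $\eta^L_\delta$ uses no edge of $I^R_\delta$. By planar duality, $\LC$ is the event of a vertical $\ominus$ crossing with diagonal steps allowed. (Remark~\ref{rem::crossing} shows that forbidding them does not affect Theorem~\ref{thm::ising}.) On $\LC$, the paths $\eta^L_\delta$ and $\eta^R_\delta$ are the two interfaces of the theorem, with the turning rules of \cite{Wu16}.

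\begin{proof}[Proof of Proposition \ref{prop::domination}]
Let $\mu$ be the Ising measure with $\ominus$ on the whole boundary. Define the increasing functions
\[G^q(\sigma)=c^q\exp\Big(\beta(1+\xi^q)\sum_{e\subset I^q_\delta}\sigma_{f(e)}\Big),\]
where $\xi^q\in\{1,0\}$ and $c^q>0$ is chosen so that $\mu[G^q]=1$. Then $\mu^q:=G^q\mu$ is the Dobrushin measure, under which $\eta^q_\delta$ has law $\PP^q_\delta$. The conditioned model of Theorem~\ref{thm::ising} is $\nu/|\nu|$, where
\[\nu:=\one_{\LC}\,G^LG^R\mu\]
and $|\nu|$ is the total mass.

For a possible value $S$ of $S^q$, write $\{S^q=S\}=A^q_S\cap B_S$. Here $B_S$ is the event that all faces of $S$ are $\oplus$, and $A^q_S$ is the decreasing event that all other faces sharing an edge with $S$ or with $I^q_\delta$ are $\ominus$. The function $G^q$ is constant on $\{S^q=S\}$. Under $\mu[\,\cdot\cond A^q_S]$, the spins in $S$ are independent of all other spins.

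\smallbreak
\textit{First}, we bound the marginals of $\nu$ from above. If $S$ has a face along $I^R_\delta$, then $\nu[S^L=S]=0$. Otherwise $\{S^L=S\}\subset\LC$, and $G^R$ does not involve the spins in $S$. By independence and FKG,
\begin{equation}\label{eqn::upper}
\nu[S^L=S]=\mu^L[S^L=S]\;\mu[G^R\cond A^L_S]\le\mu^L[S^L=S].
\end{equation}
The same holds with $L$ and $R$ exchanged. Summing over $S$ gives $\nu[\eta^q_\delta=\gamma]\le\PP^q_\delta[\gamma]$.

\smallbreak
\textit{Second}, we bound $|\nu|$ from below. Let $S$ and $T$ be possible values of $S^L$ and $S^R$ whose interfaces are disjoint. The closed regions that these interfaces cut off along $I^L_\delta$ and $I^R_\delta$ are then disjoint. So $A^R_T$ and $B_T$ involve no spin of $S$, and $A^L_S$ and $B_S$ involve no spin of $T$. By independence and FKG,
\begin{equation}\label{eqn::lower}
\mu[S^L=S,S^R=T]=\mu[B_S\cond A^L_S]\;\mu[B_T\cond A^R_T]\;\mu[A^L_S\cap A^R_T]\ge\mu[S^L=S]\;\mu[S^R=T].
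\end{equation}
The event on the left is contained in $\LC$. Multiplying by the constant values of $G^L$ and $G^R$, we get
\[\nu[S^L=S,S^R=T]\ge\mu^L[S^L=S]\;\mu^R[S^R=T].\]
Summing over all such $(S,T)$ gives $|\nu|\ge p_\delta$. The two bounds together prove the proposition.
\end{proof}

\subsection{Proof of Theorem \ref{thm::ising}}

We transport curves, faces and marked points to $\ov\U$ by $\phi_\delta$ and $\phi$, without changing notation. Throughout, $\delta\to0$ along a sequence. Let $K^R_\delta(\gamma,\cdot)$ be the conditional law of $\eta^R_\delta$ given $\eta^L_\delta=\gamma$ under $\QQ_\delta$.

\begin{lemma}\label{lem::kernel}
Let $\gamma_\delta$ be possible values of $\eta^L_\delta$ under $\QQ_\delta$. Suppose that they converge to a simple curve $\gamma$ which meets $\partial\U$ only in $I^L$. Then $K^R_\delta(\gamma_\delta,\cdot)\to K^R(\gamma,\cdot)$ weakly.
\end{lemma}

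\begin{proof}
Let $\hat\gamma_\delta$ be the union of $\gamma_\delta$ and the closed faces immediately to the right of its edges. By (C1), the diameters of the faces tend to $0$ uniformly, so $\hat\gamma_\delta$ avoids $I^R_\delta$ for small $\delta$. Let $D_\delta$ be the component of $\U\setminus\hat\gamma_\delta$ adjacent to $I^R_\delta$. The event $\{\eta^L_\delta=\gamma_\delta\}$ is contained in $\LC$. It forces the faces of $\hat\gamma_\delta$ to be $\ominus$, and otherwise involves only faces to the left of $\gamma_\delta$. By the Markov property, $K^R_\delta(\gamma_\delta,\cdot)$ is the law of the interface in the discrete domain $\phi_\delta^{-1}(D_\delta)$, with $\xi^R$ on $I^R_\delta$ and $\ominus$ elsewhere.

We check the hypotheses of (C2) for $D_\delta$ and the component $D$ of $\U\setminus\gamma$ adjacent to $I^R$. The boundary of $D$ is the Jordan curve $\Gamma$ formed by $\gamma$ and $\partial\U\setminus I^L$. The loops $\Gamma_\delta$ formed by $\gamma_\delta$ and $\partial\U\setminus I^L_\delta$ can be parameterized so as to converge uniformly to $\Gamma$. The sets $E_\delta=\Gamma_\delta\cup\hat\gamma_\delta$ are locally connected, converge to $\Gamma$ in the Hausdorff metric, and satisfy $\partial D_\delta\subset E_\delta\subset\C\setminus D_\delta$. This gives the hypotheses on compact subsets of $D$ and on points of $\partial D$.

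Now take two points of $E_\delta$ at distance $o(1)$. Move each to $\Gamma_\delta$, within its face if necessary. Since $\Gamma$ is injective, the two new points have parameters at distance $o(1)$ on the circle, so a piece of $\Gamma_\delta$ of diameter $o(1)$ joins them. Thus the sets $E_\delta$ are uniformly locally connected. So are the sets $\C\setminus D_\delta$: join two nearby points by a segment, and replace the part between its first and last points on $\partial D_\delta$ by a small continuum in $E_\delta$.

By (C2), the Riemann maps $f_\delta:\U\to D_\delta$ converge uniformly on $\ov\U$ to $f:\U\to D$. As $f$ is injective on $\ov\U$, the preimages of $x^R_\delta,y^R_\delta$ converge to those of $x^R,y^R$. Moreover $\phi_\delta^{-1}\circ f_\delta\to\phi^{-1}\circ f$ locally uniformly. Hence Theorem~\ref{thm::dobrushin} applies to $\phi_\delta^{-1}(D_\delta)$, and $f_\delta^{-1}(\eta^R_\delta)$ converges in law to $\SLE_3(\rho^R)$ in $\U$. Applying the uniformly convergent maps $f_\delta$ completes the proof.
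\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::ising}]
\textit{First}, we prove tightness. By Theorem~\ref{thm::dobrushin}, $\PP^q_\delta\to\PP^q$. Disjoint pairs form an open subset of $X\times X$, so \eqref{eqn::p} gives $\liminf p_\delta\ge p>0$. By Proposition~\ref{prop::domination}, for small $\delta$,
\begin{equation}\label{eqn::domination}
\QQ_\delta[\eta^q_\delta\in\cdot\,]\le(2/p)\,\PP^q_\delta.
\end{equation}
Hence $(\QQ_\delta)$ is tight. If $(\eta^L;\eta^R)$ is a subsequential limit, the law of $\eta^q$ is at most $(2/p)\PP^q$. In particular, $\eta^q$ is almost surely a simple curve which meets $\partial\U$ only in $I^q$.

\smallbreak
\textit{Second}, we identify the limit. By Skorokhod's theorem, we may assume almost sure convergence along the subsequence. For bounded continuous functions $h_1,h_2$ on $X$, Lemma~\ref{lem::kernel} and dominated convergence give
\[\mathbb{E}\big[h_1(\eta^L)h_2(\eta^R)\big]=\lim_\delta\mathbb{E}\Big[h_1(\eta^L_\delta)\int h_2\,dK^R_\delta(\eta^L_\delta,\cdot)\Big]=\mathbb{E}\Big[h_1(\eta^L)\int h_2\,dK^R(\eta^L,\cdot)\Big].\]
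The same holds with $L$ and $R$ exchanged. So the limit has the resampling property, and its law is $\QQ$ by Theorem~\ref{thm::pair}. This proves $\QQ_\delta\to\QQ$. The statements on $\hSLE_3$ follow from the identification part of that theorem.

\smallbreak
\textit{Finally}, suppose that the two Dobrushin interfaces of $\Omega_\delta$ also converge in the plane to the SLE curves in $\Omega$. Since \eqref{eqn::domination} compares laws of lattice paths, the planar curves $\phi_\delta^{-1}(\eta^q_\delta)$ are tight. Each of their limits has the form $\phi^{-1}(\tilde\eta^q)$, where the law of $\tilde\eta^q$ is at most $(2/p)\PP^q$. Take a joint subsequential limit of the pair in the plane and the pair in the disc. As $\phi_\delta$ and $\phi_\delta^{-1}$ converge locally uniformly, $\tilde\eta^q\cap\U=\eta^q\cap\U$. Both are simple curves from $x^q$ to $y^q$ containing no arc of $\partial\U$, so they coincide. Thus the pair converges in the plane as well.
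\end{proof}

\begin{remark}\label{rem::crossing}
One may instead condition on the event $\LC'\subset\LC$ of a vertical crossing by \emph{adjacent} $\ominus$ faces. In the setting of Lemma~\ref{lem::kernel}, the interface of $I^R_\delta$ in $D_\delta$ with the opposite turning rule also converges to $K^R(\gamma,\cdot)$. With probability tending to one, no face touching it meets $\hat\gamma_\delta$. The chain of adjacent $\ominus$ faces along its left side then contains a vertical crossing. Averaging over $\eta^L_\delta$ as in the second step above, the conditional probability of $\LC'$ given $\LC$ tends to one. So the two conditionings have the same limit.
\end{remark}

\end{document}
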